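\documentclass{llncs}
\usepackage{amsmath,amssymb}
\usepackage{tikz}

\spnewtheorem{mythm}{Theorem}{\bfseries}{\itshape}
\spnewtheorem{myprop}[mythm]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{mylem}[mythm]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{mydef}[mythm]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{myex}[mythm]{Example}{\bfseries}{\rmfamily}

\newcommand{\runin}[1]{\medskip\noindent{\bf #1}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\wgt}{\mathit{wgt}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\SP}{\mathit{SP}}
\newcommand{\TP}{\mathit{TP}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\Sp}{S_{\mathit{prop}}}
\newcommand{\Vup}{\overline{V}}
\newcommand{\Vlo}{\underline{V}}

\begin{document}

\title{Stochastic Shortest Paths and Total Payoffs in Concurrent Games with Integer Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
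\maketitle

\begin{abstract}
We study zero-sum stochastic games with simultaneous moves in which one player pays the other the weight accumulated along the play. Weights are accumulated either until a goal is reached (stochastic shortest path) or forever (total payoff). Known algorithms for the expected payment need weights of one sign, restrictions on non-terminating plays, or the absence of chance or of the second player. We solve both problems for arbitrary integer weights without such assumptions. Over the proper strategies of the paying player, the game always has a value. This value is infinite or algebraic, and it can be compared with a rational number in polynomial space. In turn-based games, the stochastic shortest path problem is polynomial-time equivalent to solving simple stochastic games. Near-optimal play can require infinite memory, already in a turn-based game with five states.
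\end{abstract}

\section{Introduction}

In a stochastic shortest path (SSP) problem, a controller steers a finite probabilistic system to a goal state and pays the weights accumulated on the way. For Markov decision processes (MDPs), the problem was first solved under restrictions on the weights of cycles \cite{BT91,dA99}, and later in polynomial time for arbitrary integer weights \cite{BBDGS18}. If the environment contains an adversary, the model becomes a zero-sum stochastic game \cite{Sha53} between a paying player Min and a receiving player Max. If there is no goal and weights are accumulated forever, one speaks of the \emph{total payoff}. Weights of both signs arise whenever a quantity can be gained as well as lost, as with money or stored energy.

For games, only special cases have been solved. Patek and Bertsekas \cite{PB99} treat SSP games under the assumption that stationary strategies which fail to terminate incur infinite cost. Turn-based games with non-negative weights are solved in \cite{CFKPS13}, and the algorithms for concurrent games in \cite{KNPS21} admit negative weights under a termination assumption. Both payoffs are understood for arbitrary weights in turn-based games without chance \cite{GZ04,BGHM17}. With chance, two players and unrestricted weights, we know of no algorithm for either payoff, even in the turn-based case. The existence of the value is in question as well, since the general determinacy theorems \cite{MS92,Mar98} are for bounded payoffs.

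This paper settles both problems. The difficulty is that a fair random walk changes no expectation over a bounded number of steps, yet eventually reaches every level.

\begin{figure}
\centering
\begin{tikzpicture}[>=latex,font=\small,
  st/.style={draw,thick,circle,minimum size=24pt}]
\node[st,rectangle] (s) at (0,0) {$s$};
\node[st] (t) at (3,0) {$t$};
\node[st] (g) at (1.5,-1.5) {$\goal$};
\node[st] (up) at (1.5,1.1) {$u^+$};
\node[st] (um) at (1.5,2.2) {$u^-$};
\coordinate (c) at (3,1.1);
\fill (c) circle (2pt);
\draw[->] (s) -- node[below] {$0$} (t);
\draw[->] (s) -- node[below left] {exit $|\,0$} (g);
\draw[->] (t) -- node[below right] {exit $|\,{+}1$} (g);
\draw (t) -- node[right] {toss $|\,0$} (c);
\draw[->] (c) -- node[below] {$1/2$} (up);
\draw[->] (c) -- node[above right] {$1/2$} (um);
\draw[->] (up) -- node[above left] {$+1$} (s);
\draw[->] (um) to[bend right=35] node[above left] {$-1$} (s);
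\end{tikzpicture}
\caption{Max moves in $s$ and Min moves in $t$. The state $\goal$ is absorbing.}
\label{fig:ex}
\end{figure}

\begin{myex}\label{ex:intro}
Consider the game in Figure~\ref{fig:ex}, started in $s$. Suppose first that the exit of Max is removed. Then Min can toss until the accumulated weight is $-n$ and exit. Hence the value is $-\infty$, although the Bellman equations have finite solutions.

Now restore the exit of Max. Against a finite-memory strategy of Max, Min tosses until he has exited or his memory has reached a state from which he never will. In the second case she waits for one further drop of the weight by $1$ and exits. To be sure of termination against other strategies, she also exits if neither case has occurred by some late deadline. Her expected payment is the probability of reaching the deadline, which can be made arbitrarily small. So finite memory guarantees Max at most $0$.

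Nevertheless, the value is $1$ for both payoffs (Theorems~\ref{thm:sp} and~\ref{thm:tp}). Max exits only when the weight rises far above its running minimum, where ``far'' grows with the depth of that minimum. He then hardly ever exits, but the threat removes all profit from gambling.
\end{myex}

\runin{Contributions.}
We characterize the states of value $+\infty$ and $-\infty$ in terms of \emph{strict potentials} (Section~\ref{sec:finite}). We then prove that both games have a value and describe the finite values (Section~\ref{sec:value}). For shortest paths they form the greatest potential of a subgame. For total payoffs they are limits of nested fixed points. It follows that finite values are algebraic and that the threshold problems lie in PSPACE. Turn-based SSP games turn out to be polynomial-time equivalent to simple stochastic games (Section~\ref{sec:comp}). Negating the weights gives the same results for a maximizing player who must reach the goal, or who receives the limit inferior of the accumulated weights.

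\runin{Related work.}
Our method starts from the work of Piribauer and Baier \cite{PB19} on partial and conditional expectations in MDPs. They turn a super-potential in the sense of \cite{HK79} into a supermartingale, derive exponential tail bounds for the accumulated weight, and switch to a memoryless scheduler once the weight leaves a fixed window. We use potentials for both players. By Example~\ref{ex:intro}, a fixed window does not suffice in games, so our windows move and grow.

The effect of fair random walks on SSP problems in MDPs was identified in \cite{BBDGS18}. The probability that the accumulated weight diverges in turn-based games is studied in \cite{BBE10}. Our nested fixed point adapts those of \cite{MS92,BGHM17} to exponential utilities. The total-reward games of \cite{TV98,BEGM15} take the expectation before the limit. This is a different criterion, under which the oscillations of a fair random walk have no effect.

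\section{Preliminaries}\label{sec:prelim}

\runin{Games.}
A \emph{game} $\cG=(S,A,B,P,\wgt)$ has a finite set $S$ of states, and finite non-empty action sets $A(s)$ for Max and $B(s)$ for Min. In state $s$, the players simultaneously choose $a\in A(s)$ and $b\in B(s)$. The step has weight $\wgt(s,a,b)\in\mathbb{Z}$ and leads to $t$ with rational probability $P(s,a,b,t)$. Numbers are written in binary. The game is \emph{turn-based} if in each state one of the players has only one action.

We write $s_n$ for the state and $w_n$ for the accumulated weight after $n$ steps, so $w_0=0$. We fix $W\ge1$ with $|\wgt|\le W$. For a function $\varphi$ of the step $(a,b,t)$ taken from $s$, let $\E_{s,x,y}(\varphi)$ be its expectation under the mixed actions $x$ and $y$. By the minimax theorem,
\[
\val_s(\varphi):=\max_x\min_b \E_{s,x,b}(\varphi)=\min_y\max_a \E_{s,a,y}(\varphi).
\]

A set $Q\subseteq S$ is \emph{Max-closed} if in each $s\in Q$ Max has an action that keeps the play in $Q$ whatever Min does. The subgame $\cG_Q$ has state set $Q$ and restricts Max to these actions. \emph{Min-closed} sets and the subgames $\cG^Q$ are defined symmetrically.

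\runin{Strategies.}
Strategies $\sigma$ of Max and $\tau$ of Min map histories of states and actions to mixed actions. They may use private coin tosses, which by Kuhn's theorem adds no power. Stopping times may depend on the tosses of Max, including those that select his next action. Expectations refer to the strategies and the initial state at hand. Besides optional stopping and martingale convergence, we use the following standard fact.
\begin{itemize}
\item[(M)] A submartingale with bounded increments converges almost surely on the event that it is bounded from above.
\end{itemize}

\runin{Payoffs and values.}
The \emph{total payoff} is $\TP=\limsup_n w_n$. For the \emph{shortest path payoff} $\SP$, the game has an absorbing state $\goal$ whose loop has weight $0$. We put $\SP=\lim_n w_n$ if $\goal$ is reached and $\SP=+\infty$ otherwise. Throughout, $f$ stands for either payoff. In both cases $f\ge\inf_n w_n$, and $f$ equals $w_n$ plus the payoff of the play from step $n$ on.

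A strategy $\tau$ is \emph{proper} from $s$ if $\E(f^+)<\infty$ against every $\sigma$, where $f^+=\max(f,0)$. Then $\E(f)$ is defined in $[-\infty,\infty)$. For $\SP$, a proper strategy in particular reaches $\goal$ almost surely. With $\inf\emptyset=+\infty$, let
\[
\Vup(s)=\inf_{\tau\text{ proper}}\ \sup_\sigma\ \E(f),\qquad
\Vlo(s)=\sup_\sigma\ \inf_{\tau\text{ proper}}\ \E(f).
\]
Clearly $\Vlo\le\Vup$. If they agree at $s$, we call the common number the \emph{value} $V(s)$.

Admitting all $\tau$, with cost $+\infty$ whenever $\E(f^+)=\infty$, would leave $\Vup$ unchanged but would destroy determinacy. To see this, let $(a,c)$ and $(a,d)$ lead to $\goal$ with weights $0$ and $-1$. Let $(b,c)$ lead to a state of value $-\infty$ and $(b,d)$ to a trap. For $\SP$, the upper value would then be $0$ and the lower value $-1$.

\section{Finiteness of the Value}\label{sec:finite}

We introduce strict potentials and show that their absence lets the opponent drive the accumulated weight in one direction. This determines the states of value $+\infty$ and $-\infty$. Two technical proofs are given in Appendix~\ref{app:finite}.

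\runin{Potentials.}
For $h\colon S\to\mathbb{R}$, let $\Delta h=\wgt(s,a,b)+h(t)-h(s)$ on the step $(a,b,t)$ from $s$. Write $\|h\|=\max_s|h(s)|$.

\begin{mydef}
The function $h$ is a \emph{Max-potential} if each state $s$ has a mixed action $x$ with $\E_{s,x,b}(\Delta h)\ge0$ for all $b$. It is \emph{strict} if $x$ can be chosen such that, for each $b$, either $\E_{s,x,b}(\Delta h)>0$ or $\Delta h=0$ almost surely. (Strict) \emph{Min-potentials} are defined by exchanging the players and reversing the inequalities.
\end{mydef}

A Max-potential makes $w_n+h(s_n)$ a submartingale. Strictness rules out fair bets, and so yields a tail bound of the kind used in \cite{PB19}.

\begin{mylem}\label{lem:strict}
A function $h$ is a strict Max-potential iff there is a $\kappa>0$ such that each state $s$ has an $x$ with $\E_{s,x,b}(e^{-\kappa\Delta h})\le1$ for all $b$. In this case all smaller $\kappa>0$ work as well. Moreover, there are a memoryless strategy $\sigma_0$ and a constant $C'$ such that $\E(\inf_n w_n)\ge-C'$ from every state and against every $\tau$. The dual statement holds for Min.
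\end{mylem}

\begin{proof}
The function $\kappa\mapsto\E_{s,x,b}(e^{-\kappa\Delta h})$ is convex. At $0$ it has value $1$ and derivative $-\E_{s,x,b}(\Delta h)$. It is strictly convex unless $\Delta h=0$ almost surely. This gives the first two claims. Let $\sigma_0$ play the mixed actions $x$. Then $e^{-\kappa(w_n+h(s_n)-h(s_0))}$ is a non-negative supermartingale starting in $1$. Hence $\Pr(\inf_n w_n\le-k)\le e^{-\kappa(k-2\|h\|)}$, and summing over $k$ gives $C'$. \qed
\end{proof}

The next lemma provides the converse direction. Without a strict potential for Max, Min can move the weight to the border of any window. Her risk is arbitrarily small, and the expected rise is bounded independently of the window.

\begin{mylem}\label{lem:push}
Suppose that a game has no strict Max-potential. Then there are a non-empty set $Z$ of states and a constant $\beta>0$ with the following property. For all $s\in Z$, $W\le\ell<L$ and $\epsilon>0$, Min has a strategy from $s$ and a bounded stopping time $\theta\ge1$ such that the levels $\ell_n=\ell+w_n$ satisfy, against every $\sigma$:
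\begin{itemize}
\item[(a)] $\ell_n\in[W,L)$ for $n<\theta$, and hence $\ell_\theta\in[0,L+W)$;
\item[(b)] with probability at least $1-\epsilon$, both $s_\theta\in Z$ and $\ell_\theta\notin[W,L)$;
\item[(c)] $\E(\ell_{\theta'})\le\ell+\beta$ for every stopping time $\theta'\le\theta$. In particular, $\Pr(\ell_\theta\ge L)\le(\ell+\beta)/L$.
\end{itemize}
\end{mylem}

\runin{Proper strategies.}
Let $\Sp$ be the set of states from which Min has a proper strategy. For $\SP$ we use a result of \cite{dAHK07}. The set $Q$ of states from which Min can reach $\goal$ almost surely is Min-closed and computable in polynomial time. Playing uniformly at random in $\cG^Q$ reaches $\goal$ almost surely from all of $Q$.

\begin{myprop}\label{prop:proper}
The set $\Sp$ is Min-closed, and proper strategies only use actions of $\cG^{\Sp}$. For $\SP$, it is the set of states from which Min can reach $\goal$ almost surely. For $\TP$, it is the largest Min-closed set $Q$ such that $\cG^Q$ has a strict Min-potential. In both cases there are a memoryless strategy $\tau_0$ and a constant $C$ such that, from all of $\Sp$ and against every $\sigma$,
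\begin{equation}\label{eq:tau0}
f\le\sup\nolimits_n w_n\ \text{almost surely}\qquad\text{and}\qquad \E(\sup\nolimits_n w_n)\le C .
\end{equation}
\end{myprop}

\begin{proof}
Let $\tau$ be proper, and let a history have positive probability against some $\sigma$. Since Max can continue after this history as he likes, the continuation of $\tau$ is proper. This proves the first sentence.

For $\SP$, let $\tau_0$ be the uniform strategy above. Fixing it leaves a finite MDP in which all schedulers reach $\goal$ almost surely. So the expected time to do so is uniformly bounded, which gives \eqref{eq:tau0}.

For $\TP$, a strict Min-potential of $\cG^Q$ gives \eqref{eq:tau0} on $Q$ by Lemma~\ref{lem:strict}, and so $Q\subseteq\Sp$. Suppose that $\Sp$ is non-empty and $\cG^{\Sp}$ has no strict Min-potential. Apply the dual of Lemma~\ref{lem:push} with $\ell=W$, large $L$ and small $\epsilon$. From each state of $Z$, Max can then raise the weight by at least $1$ and end in $Z$, with probability as close to $1$ as he likes. Repeating this with failure probabilities $2^{-2},2^{-3},\dots$, he obtains $\TP=+\infty$ with probability at least $1/2$. This contradicts $Z\subseteq\Sp$. \qed
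\end{proof}

Outside $\Sp$ the value is $+\infty$. \emph{From now on we replace $\cG$ by $\cG^{\Sp}$}, so that $\tau_0$ is available everywhere and $\Vup\le C$.

\runin{Divergent states.}
Call $s$ \emph{divergent} if there is a $\Gamma$ such that, for each $M\ge1$, Min has a strategy from $s$ with
\[
\E(f)\le-M\quad\text{and}\quad\E(f^+)\le\Gamma M\qquad\text{against every }\sigma.
\]
We call it an \emph{$M$-strategy}. The linear bound on $\E(f^+)$ will let us combine infinitely many such strategies into a proper one. Let $D$ be the set of divergent states, fix a common $\Gamma$ for them, and put $R=S\setminus D$. On $D$ the value is $-\infty$.

Let $p>0$ be the least positive transition probability divided by $\max_s|B(s)|$. If an action of Max does not keep the play out of $D$, then against the uniform mixed action it leads to $D$ with probability at least $p$.

It follows that $R$ is Max-closed. Otherwise there is a state in $R$ in which every action of Max is of this kind. There, Min plays uniformly for one step. She continues with an $M'$-strategy for $M'=(M+W+C)/p$ if the play is in $D$, and with $\tau_0$ if it is not. This gives $\E(f)\le-M$ and $\E(f^+)\le W+C+\Gamma M'$. So the state is divergent, a contradiction.

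A guarantee of Min in $\cG_R$ need not hold in $\cG$, where Max has more actions. She can deter these actions by playing uniformly with a tiny probability.

\begin{mylem}\label{lem:lift}
There is a constant $\Gamma'$ with the following property. Let $s\in R$ and $N,c,K\ge0$. Suppose that Min has a strategy from $s$ in $\cG_R$ such that, for all strategies of Max in $\cG_R$ and all stopping times $\theta$,
\[
\E\big((f+N)^+\big)\le c\qquad\text{and}\qquad\E\big(w_\theta^+\,\mathbf{1}_{\theta<\infty}\big)\le K .
\]
Then for each $\epsilon\in(0,1]$ she has a strategy in $\cG$ with $\E(f)\le c-N+\epsilon$ and $\E(f^+)\le c+\Gamma'(N+K+1)$ against every $\sigma$.
\end{mylem}

\begin{mythm}[Finiteness]\label{thm:finite}
The set $R$ is the largest Max-closed set $Q$ such that $\cG_Q$ has a strict Max-potential. On $R$, both $\Vlo$ and $\Vup$ are finite.
\end{mythm}

\begin{proof}
If $\cG_Q$ has a strict Max-potential, then $\Vlo\ge-C'$ on $Q$ by Lemma~\ref{lem:strict}, and so $Q\subseteq R$. It remains to show that $\cG_R$ has one. Suppose not. Take $Z\subseteq R$ and $\beta$ from Lemma~\ref{lem:push} for $\cG_R$, and let $s\in Z$. We show that $s$ is divergent, which is a contradiction.

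Let $N\ge W$ and $\ell_n=N+w_n$. Put
\[
L_0=N,\qquad L_i=2(L_{i-1}+W+\beta),\qquad \epsilon_i=2^{-i}/(L_i+W).
\]
Min plays in phases $i=1,2,\dots$. In phase $i$ she applies Lemma~\ref{lem:push} to the current state and level, with parameters $L_i$ and $\epsilon_i$. If the phase ends in $Z$ at a level of at least $L_i$, she starts the next one. Otherwise she switches to $\tau_0$ for good.

Phase $i$ starts at a level of at most $L_{i-1}+W$. By (c), it is followed by another phase with probability at most $1/2$. So the switch happens almost surely, after at most $2$ phases in expectation. The level at the switch is below $W$ unless the event in (b) has failed. Its expectation is therefore at most $W+\sum_i\epsilon_i(L_i+W)=W+1$. With \eqref{eq:tau0} we obtain
\[
\E\big((f+N)^+\big)\le c:=W+1+C .
\]
Now let $\theta$ be a stopping time. By (c) and Fatou's lemma, the expected level at the earlier of $\theta$ and the switch is at most $N+2\beta$. Hence $\E(w_\theta^+\mathbf{1}_{\theta<\infty})\le N+2\beta+C$.

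Apply Lemma~\ref{lem:lift} with $\epsilon=1$ and $N=M+c+1$. It yields a strategy with $\E(f)\le-M$ and with $\E(f^+)$ bounded linearly in $M$. So $s$ is divergent. \qed
\end{proof}

\section{Existence of the Value}\label{sec:value}

We now prove $\Vlo=\Vup$ on $R$. A submartingale alone does not give Max a lower bound, because Min may wait until it is low. So Max switches to $\sigma_0$ at the upper end of a window. The switch costs him a constant, and the windows are chosen so that its expected cost is negligible.

\begin{mylem}[Moving Windows]\label{lem:window}
Let $Q$ be Max-closed, let $\cG_Q$ have a strict Max-potential, and let $s\in Q$. Suppose that Max has a strategy from $s$ in $\cG_Q$, bounded stopping times $0=\theta_0<\theta_1<\dots$, and real numbers $N_i$ determined by the history at time $\theta_i$, with $N_0=c$. Suppose further that there are constants $\Lambda,K>0$ such that, against every $\tau$:
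\begin{enumerate}
\item $(N_i)$ is a submartingale with $|N_{i+1}-N_i|\le\Lambda$;
\item $N_i\le w_{\theta_i}+K$;
\item $f\ge\limsup_i N_i$ almost surely.
\end{enumerate}
Then $\Vlo(s)\ge c$.
\end{mylem}

\begin{proof}
Take $\sigma_0$ and $C'\ge0$ from Lemma~\ref{lem:strict} for $\cG_Q$. Let $\epsilon>0$, and put
\[
K'=K+C',\qquad \epsilon_j=\epsilon2^{-j},\qquad b_j=K'+K'(1+\Lambda)/\epsilon_j .
\]
Max follows the given strategy in phases $j=1,2,\dots$. Let $c_j$ be the value of $N_i$ at the start of phase $j$, so $c_1=c$. As soon as $N_i\le c_j-1$, the next phase starts. As soon as $N_i\ge c_j+b_j$, Max switches to $\sigma_0$ for good. Fix a proper $\tau$.

Let $J$ be the index of the last phase. If $J=\infty$, then $(N_i)$ does not converge. By (M) and condition~3, we then have $f=+\infty$ almost surely. As $\tau$ is proper, $J<\infty$ almost surely.

Condition on the history at the start of phase $j$. Within the phase, $(N_i)$ is a bounded submartingale. Let $X_j$ be its value at the end of the phase, or its limit if the phase never ends. Then $\E(X_j)\ge c_j$. Let $Y_j=X_j-K'$ if the phase ends with the switch, and $Y_j=X_j$ otherwise. We claim that
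\begin{equation}\label{eq:phase}
\E(Y_j)\ge c_j-\epsilon_j .
\end{equation}
Let $\pi$ be the probability of the switch. If $\pi K'\le\epsilon_j$, the claim is immediate. Otherwise we use $X_j\ge c_j-1-\Lambda$ and obtain
\[
\E(Y_j)\ge c_j-(1+\Lambda)+\pi(b_j-K')\ge c_j .
\]

If phase $j$ ends with the switch, the conditional expectation of $f$ at that moment is at least $Y_j$, by condition~2 and the choice of $\sigma_0$. If the phase never ends, then $f\ge Y_j$ by condition~3. In the remaining case, $Y_j=c_{j+1}\le c$. Summing \eqref{eq:phase} over the first $j$ phases therefore gives
\[
\E\big((f-c)\mathbf{1}_{J\le j}\big)\ \ge\ -\epsilon-\E\big((c_{j+1}-c)\mathbf{1}_{J>j}\big)\ \ge\ -\epsilon .
\]
Since $\E(f^+)<\infty$, we can let $j\to\infty$ by monotone convergence, applied separately to the positive and negative parts. Hence $\E(f)\ge c-\epsilon$. \qed
\end{proof}

\runin{Shortest paths.}
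For $\SP$ we have $\goal\in R$. It turns out that strictness decides only whether the value is finite and has no influence on finite values.

\begin{mythm}[Value of Shortest Path Games]\label{thm:sp}
For $f=\SP$, the value exists on $R$. It is the greatest Max-potential $h$ of $\cG_R$ with $h(\goal)=0$.
\end{mythm}

\begin{proof}
Let $h$ be such a potential, and let Max play the mixed actions that witness it. Then $\theta_n=n$ and $N_n=w_n+h(s_n)$ satisfy the conditions of Lemma~\ref{lem:window}. Condition~3 holds because either $f=+\infty$ or eventually $N_n=f$. So $\Vlo\ge h$.

It remains to show that $\Vup$ is itself such a potential. It is finite on $R$, and $\Vup(\goal)=0$. Fix $s\in R$. Let $v=\val_s(\wgt+\Vup(t))$, taken in $\cG_R$, and let $y$ be optimal for Min in this matrix game. In $\cG$, let Min play uniformly with probability $\eta>0$ and according to $y$ otherwise. She continues with a proper $\eta$-optimal strategy from states in $R$, and with an $M$-strategy from states in $D$. The resulting strategy is proper.

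Against the actions of $\cG_R$, she pays at most $v+O(\eta)$. Any other action leads to $D$ with probability at least $\eta p$, so against it she pays less than $v$ once $M$ is large. Letting $\eta\to0$ gives $\Vup(s)\le v$, as required. \qed
\end{proof}

In Example~\ref{ex:intro}, the values $0,-1,1,-1,0$ on $s,t,u^+,u^-,\goal$ form a strict Max-potential, so $R=S$. The greatest Max-potential takes the values $1,1,2,0,0$.

\runin{Total payoffs.}
Let $f=\TP$, and let all operators refer to $\cG_R$. Max profits from never-ending fair bets, because they make $\TP$ infinite. To capture this in a fixed point equation, we give him the slightly convex utility $e^{\kappa f}$ and let $\kappa$ tend to $0$.

For $\kappa>0$ and $H\colon R\to[0,\infty)$, let
\[
(\Phi_\kappa H)(s)=\val_s\big(e^{\kappa\cdot\wgt}H(t)\big).
\]
This operator is monotone and continuous. By Proposition~\ref{prop:proper}, there is a strict Min-potential $m$, which we shift so that $m\ge0$. We only consider $\kappa$ so small that $\Phi_\kappa e^{\kappa m}\le e^{\kappa m}$ (Lemma~\ref{lem:strict}).

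For $Y\colon R\to[0,\infty)$, define
\[
H_0=\min(1,Y),\qquad H_{k+1}=\max(H_0,\Phi_\kappa H_k).
\]
These functions increase to a limit $H_Y\le e^{\kappa m}$. It is the least $H$ with $H\ge\min(1,Y)$ and $H\ge\Phi_\kappa H$. Put $T_\kappa(Y)=\Phi_\kappa H_Y$. The map $T_\kappa$ is monotone and bounded by $e^{\kappa m}$. So it has a greatest fixed point $g_\kappa$, which is also the greatest $Y$ with $Y\le T_\kappa(Y)$.

Let $h^\circ\le0$ be a Max-potential of $\cG_R$. Jensen's inequality gives $e^{\kappa h^\circ}\le\Phi_\kappa e^{\kappa h^\circ}\le T_\kappa(e^{\kappa h^\circ})$. Hence $h_\kappa:=\frac1\kappa\log g_\kappa$ satisfies $h^\circ\le h_\kappa\le m$.

\begin{mylem}\label{lem:upper}
On $R$ we have $\Vup\le h_\kappa$.
\end{mylem}

\begin{proof}
Let $u(s)=\inf_\tau\sup_\sigma\E(e^{\kappa f})$ in $\cG_R$. Min can make $e^{\kappa(w_n+m(s_n))}$ a supermartingale, and its limit dominates $e^{\kappa f}$. So $u$ is finite.

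We show $u\le T_\kappa(u)$. Let $H=H_u$, and let Min play mixed actions that are optimal in $\Phi_\kappa H$. Since $\Phi_\kappa H\le H$, the sequence
\[
T_\kappa(u)(s_0),\quad e^{\kappa w_1}H(s_1),\quad e^{\kappa w_2}H(s_2),\ \dots
\]
is a non-negative supermartingale. At the first time $n\ge1$ with $u(s_n)\le H(s_n)$, she switches to a strategy that attains $u(s_n)$ up to $\epsilon e^{-\kappa w_n}$. If this never happens, then $H\ge\min(1,u)$ forces $H(s_n)\ge1$ for all $n\ge1$. In that case the limit of the supermartingale dominates $e^{\kappa f}$. By Fatou's lemma, $\E(e^{\kappa f})\le T_\kappa(u)(s_0)+\epsilon$. Thus $u\le T_\kappa(u)$, and so $u\le g_\kappa$.

Now let $\tau$ ensure $\E(e^{\kappa f})\le g_\kappa(s)+\epsilon$ in $\cG_R$. For large $N$, Jensen's inequality gives
\[
\E\big((f+N)^+\big)=N+\E(\max(f,-N))\le c:=N+\tfrac1\kappa\log\big(g_\kappa(s)+\epsilon+e^{-\kappa N}\big).
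\]
This bound also holds if Max switches to $\sigma_0$ at a stopping time $\theta$. The conditional expectation of $(f+N)^+$ at time $\theta$ is then at least $w_\theta^+-C'$. Hence $\E(w_\theta^+\mathbf{1}_{\theta<\infty})\le c+C'$. Lemma~\ref{lem:lift} gives $\Vup(s)\le c-N$. Finally, let $N\to\infty$ and $\epsilon\to0$. \qed
\end{proof}

For the lower bound, fix a limit point $h$ of $h_\kappa$ for $\kappa\to0$, and put $L=2\|h\|+1$. A \emph{round} from $s$ consists of a strategy of Max in $\cG_R$ and a bounded stopping time $\theta\ge1$ with $|w_n|<L$ for $n<\theta$. Depending on the history, the round ends either with a \emph{stop} or with an \emph{overflow}, and an overflow requires $|w_\theta|\ge L$. Its \emph{gain} is
\[
X=w_\theta+\psi-h(s),\qquad\text{where }\psi=
\begin{cases}\min(0,h(s_\theta))&\text{at a stop,}\\ h(s_\theta)&\text{at an overflow.}\end{cases}
\]
We always have $|X|\le\Lambda_0:=L+W+2\|h\|$. At an overflow, $|X|\ge1$.

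\begin{mylem}\label{lem:round}
For all $s\in R$ and $\epsilon>0$, there is a round from $s$ with $\E(X)\ge-\epsilon$ against every $\tau$.
\end{mylem}

\begin{proof}
Fix $\kappa$ and consider the functions $H_k$ for $Y=g_\kappa$. Their limit is $\max(\min(1,g_\kappa),T_\kappa(g_\kappa))=g_\kappa$, and $\Phi_\kappa g_\kappa=g_\kappa$. Choose $k$ with $(\Phi_\kappa H_k)(s)\ge(1-\kappa^2)g_\kappa(s)$.

At time $n\ge0$, Max plays optimally in $(\Phi_\kappa H_{k-n})(s_n)$. At time $n\ge1$, the round ends with a stop if $H_{k+1-n}(s_n)=H_0(s_n)$. Otherwise it ends with an overflow if $|w_n|\ge L$. Thus $\theta\le k+1$.

Up to time $\theta$, the number $(\Phi_\kappa H_k)(s)$ followed by the terms $e^{\kappa w_n}H_{k+1-n}(s_n)$ is a submartingale. Let $X_\kappa$ be defined like $X$, with $h_\kappa$ in place of $h$. Since $H_0=\min(1,g_\kappa)$ and $H_{k+1-n}\le g_\kappa$, we obtain
\[
\E(e^{\kappa X_\kappa})\ge1-\kappa^2 .
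\]
Let $\kappa$ be such that $2\|h_\kappa-h\|\le1$ and $\kappa(\Lambda_0+1)\le1$. From $e^z\le1+z+z^2$ for $|z|\le1$, it follows that
\[
\E(X)\ge-\kappa\big(1+(\Lambda_0+1)^2\big)-2\|h_\kappa-h\| .
\]
The right-hand side tends to $0$ along a suitable sequence of values $\kappa$. \qed
\end{proof}

\begin{mythm}[Value of Total Payoff Games]\label{thm:tp}
For $f=\TP$, the value exists on $R$ and equals $\lim_{\kappa\to0}h_\kappa$.
\end{mythm}

\begin{proof}
By Lemma~\ref{lem:upper}, $\Vup\le h$. To show $\Vlo\ge h$, let $\epsilon>0$ and $\epsilon_j=\epsilon2^{-j}$. Max plays one round after another, the $j$-th with error $\epsilon_j$. Let $\theta_j$ be the time at which this round ends, and let $X_j$ and $\psi_j$ be its gain and its final term. Put
\[
N_i=h(s_0)-\epsilon+\sum_{j\le i}(X_j+\epsilon_j).
\]
This is a submartingale with bounded increments. Since $\psi_j\le h(s_{\theta_j})$, the sum telescopes to $N_i\le w_{\theta_i}+\psi_i$ for $i\ge1$. So conditions 1 and 2 of Lemma~\ref{lem:window} hold.

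We check condition~3. If $(N_i)$ is unbounded from above, then so is $(w_n)$, and $f=+\infty$. Otherwise $(N_i)$ converges almost surely by (M). Then $X_i\to0$, so all but finitely many rounds end with a stop. At a stop we have $\psi_i\le0$ and hence $N_i\le w_{\theta_i}$. Therefore $f\ge\lim_i N_i$.

Lemma~\ref{lem:window} gives $\Vlo\ge h-\epsilon$. So $\Vlo=\Vup=h$ for every limit point $h$. \qed
\end{proof}

In Example~\ref{ex:intro}, each pass through the toss multiplies $H_k(s)$ by $\cosh\kappa>1$, until Min prefers to exit. So $g_\kappa(s)=e^\kappa$, and the value is $1$.

\section{Computation}\label{sec:comp}

The characterizations above can be expressed in the first-order theory of the reals. Sentences of this theory with a bounded number of quantifier alternations are decidable in polynomial space \cite{Ren92}. We arrive at our main result.

\begin{mythm}\label{thm:main}
Let $\cG$ be a concurrent stochastic game with integer weights, and let the payoff be $\SP$ or $\TP$. Every state $s$ has a value $V(s)$, which is $+\infty$, $-\infty$ or a computable algebraic number. For $q\in\mathbb{Q}\cup\{\pm\infty\}$ and ${\bowtie}\in\{<,=,>\}$, the question whether $V(s)\bowtie q$ is decidable in polynomial space.
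\end{mythm}

\begin{proof}
The value is $+\infty$ outside $\Sp$ and $-\infty$ on $D$. On $R$ it exists and is finite by Theorems~\ref{thm:finite}, \ref{thm:sp} and~\ref{thm:tp}.

For a given subgame, the existence of a strict potential is an existential sentence of polynomial size, whose variables are the potential and the mixed actions. By Proposition~\ref{prop:proper} and Theorem~\ref{thm:finite}, we can therefore compute $\Sp$ and then $R$ in polynomial space by enumerating subsets.

For $\SP$, Theorem~\ref{thm:sp} defines $V$ by a formula of polynomial size with a bounded number of alternations. For $\TP$, put $z=e^\kappa$. The powers $z^{\wgt}$ are defined by repeated squaring with auxiliary variables. The condition $Y\le T_\kappa(Y)$ says that every $H$ with $H\ge\min(1,Y)$ and $H\ge\Phi_\kappa H$ satisfies $Y\le\Phi_\kappa H$. So $g_\kappa$ is defined from $z$ by a formula of the same kind. Since $h_\kappa$ is bounded, Theorem~\ref{thm:tp} gives
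\[
V(s)=\lim_{z\downarrow1}\frac{g_\kappa(s)-1}{z-1},
\]
and the limit adds a bounded number of alternations.

In both cases $V(s)$ is definable over $\mathbb{Q}$. Hence it is algebraic and can be computed by quantifier elimination. Each comparison with $q$ is a sentence to which \cite{Ren92} applies. \qed
\end{proof}

\runin{Turn-based games.}
Here strictness can be encoded by a small change of the weights, and the existence of a potential is a mean-payoff question. The proof is in Appendix~\ref{app:turn}.

\begin{mythm}\label{thm:turn}
In turn-based games, the finite values for $\SP$ are rational numbers of polynomial size. Computing the values for $\SP$ is polynomial-time Turing equivalent to solving simple stochastic games. Deciding whether the value for $\TP$ is $+\infty$, $-\infty$ or finite reduces to the same problem. In particular, the corresponding decision problems lie in $\mathrm{NP}\cap\mathrm{coNP}$.
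\end{mythm}

The reduction only asks which states of a turn-based stochastic game have a non-negative mean-payoff value. The algorithm of the recent preprint \cite{OAI26} would thus solve these problems in quasi-polynomial time.

\section{Conclusion}

Shortest path and total payoff games with arbitrary integer weights have values, and these values are computable. In both cases strict potentials separate the finite values from the infinite ones. The windows on the accumulated weight that are known from MDPs remain useful, provided that they follow the running minimum and grow.

Two questions remain open. First, we have let Min pay the limit superior of the accumulated weights. Our proofs do not cover a proper Min who pays the limit inferior, since she would not have to keep the weights bounded from above. Second, we do not know whether the finite total payoff values of turn-based games can be computed by a reduction to simple stochastic games.

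\appendix

\section{Finiteness of the Value}\label{app:finite}

This appendix contains the two proofs postponed in Section~\ref{sec:finite}.

\subsection{Proof of Lemma~\ref{lem:push}}

\runin{Choice of $Z$.}
For $\kappa>0$, define $r_0=1$ and
\[
r_{k+1}(s)=\max\Big(1,\ \max_y\min_a\E_{s,a,y}\big(e^{-\kappa\cdot\wgt}\,r_k(t)\big)\Big).
\]
The functions $r_k$ are non-decreasing in $k$. Suppose that they are bounded, with limit $r\ge1$. By the minimax theorem, each state $s$ then has an $x$ with $\E_{s,x,b}(e^{-\kappa\cdot\wgt}r(t))\le r(s)$ for all $b$. By Lemma~\ref{lem:strict}, $-\frac1\kappa\log r$ is a strict Max-potential, contrary to the assumption.

So for each $\kappa$ we can fix $k=k(\kappa)$ with $G:=\max_s r_k(s)\ge2$. Put
\[
d_\kappa(s)=\frac{1-r_k(s)/G}{\kappa}\ \ge\ 0 .
\]
Choose a sequence $\kappa\to0$ along which each $d_\kappa(s)$ converges in $[0,\infty]$. Let $Z$ be the set of states with a finite limit, and let $\beta-1$ be larger than all finite limits. As $\min_s d_\kappa(s)=0$ for each $\kappa$, the set $Z$ is non-empty.

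\runin{The strategy.}
Given $s\in Z$, $\ell$, $L$ and $\epsilon$, take $\kappa$ far out in the sequence. Let $\theta$ be the first time $n$ at which
\[
\ell_n\notin[W,L)\qquad\text{or}\qquad s_n\notin Z\qquad\text{or}\qquad r_{k-n}(s_n)=1 .
\]
Then $\theta\le k$, and (a) holds. Also $\theta\ge1$, because $r_k(s)=1$ would imply $d_\kappa(s)\ge1/(2\kappa)$. At time $n<\theta$, Min plays a mixed action $y$ that attains the maximum in the definition of $r_{k-n}(s_n)$.

Let $\gamma_n=r_{k-n}(s_n)/G\in(0,1]$. Up to time $\theta$, the process $e^{-\kappa\ell_n}\gamma_n$ is a submartingale. Hence
\[
U_n=\frac{1-e^{-\kappa\ell_n}\gamma_n}{\kappa}
\]
is a supermartingale. It starts in $U_0\le\ell+d_\kappa(s)\le\ell+\beta-1$. Since $0\le\ell_n<L+W$ for $n\le\theta$, we have for small $\kappa$ that
\[
U_n\ge\frac{1-e^{-\kappa\ell_n}}{\kappa}\ge\ell_n-1
\qquad\text{and}\qquad
U_n\ge\frac{1-\gamma_n}{\kappa}\ge0 .
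\]
The first inequality and optional stopping give (c).

If the event in (b) fails, then $s_\theta\notin Z$ or $r_{k-\theta}(s_\theta)=1$. As $r_{k-\theta}\le r_k$, the second inequality then gives
\[
U_\theta\ge\min\Big(\frac1{2\kappa},\ \min_{t\notin Z}d_\kappa(t)\Big).
\]
This bound tends to infinity along the sequence, while $\E(U_\theta)\le\ell+\beta$. So (b) follows from Markov's inequality. \qed

\subsection{Proof of Lemma~\ref{lem:lift}}

Let $\tau$ be the given strategy. Put $K_n=N+w_n^++W+C$. Choose $\eta_n\in(0,1)$ with $\sum_{n\ge0}\eta_n(N+(n+1)W+C)\le\epsilon$, so that $\sum_n\eta_nK_n\le\epsilon$ on every play.

\runin{The strategy.}
At time $n$, Min \emph{probes} with probability $\eta_n$, which means that she plays uniformly. Otherwise she follows $\tau$. Max \emph{deviates} if he plays an action that does not belong to $\cG_R$. Let $\rho$ be the first time at which a probe or a deviation occurs. After step $\rho$, Min abandons this scheme. If she has probed and the new state is in $D$, she continues with an $M$-strategy for $M=K_\rho/(\eta_\rho p)$. In all other cases she continues with $\tau_0$.

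Fix a strategy $\sigma$ of Max in $\cG$. Let $\sigma'$ be a strategy in $\cG_R$ that simulates $\sigma$ up to the moment at which $\sigma$ is about to deviate. Until time $\rho$, the play can be coupled with a play under $\sigma'$ and $\tau$. Hence
\[
\E\big((f+N)^+\mathbf{1}_{\rho=\infty}\big)\le c .
\]

\runin{The case $\rho<\infty$.}
Condition on a history of length $n$ with $\rho\ge n$, and on the action $a$ that Max chooses at time $n$. Let $\Xi=(f+N)\mathbf{1}_{\rho=n}$.

If $a$ belongs to $\cG_R$, then $\rho=n$ with probability $\eta_n$, and Min continues with $\tau_0$. So $\E(\Xi^+)\le\eta_nK_n$ by \eqref{eq:tau0}. In total, these cases contribute at most $\epsilon$.

If $a$ is a deviation, then $\rho=n$. Min continues with the $M$-strategy with a probability between $\eta_np$ and $\eta_n$, and with $\tau_0$ otherwise. Therefore
\[
\E(\Xi)\le K_n-\eta_npM=0
\qquad\text{and}\qquad
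\E(\Xi^+)\le K_n+\eta_n\Gamma M=(1+\Gamma/p)K_n .
\]
The moment at which $\sigma$ is first about to deviate is a stopping time for $\sigma'$ and $\tau$. So the expectation of $K_\rho$ on the event of a deviation at time $\rho$ is at most $N+K+W+C$.

Adding the three contributions, we obtain
\[
\E(f^+)\le\E\big((f+N)^+\big)\le c+1+(1+\Gamma/p)(N+K+W+C),
\]
which is a bound of the required form. As the positive part is integrable, we may also add the signed contributions. This gives $\E(f+N)\le c+\epsilon$. \qed

\section{Computation in Turn-Based Games}\label{app:turn}

We prove Theorem~\ref{thm:turn}. In turn-based stochastic games with the expected mean payoff as objective, both players have memoryless deterministic strategies that are optimal from all states \cite{LL69}. Solving these games is polynomial-time equivalent to solving simple stochastic games \cite{AM09}, whose threshold problem lies in $\mathrm{NP}\cap\mathrm{coNP}$ \cite{Con92}. We use such a solver as an oracle.

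\runin{Potentials and mean payoffs.}
A turn-based game has a Max-potential iff all its states have a non-negative mean-payoff value. Indeed, a potential makes $w_n+h(s_n)$ a submartingale with bounded increments, which gives a non-negative mean payoff. Conversely, fix an optimal memoryless deterministic strategy of Max. In the remaining MDP, no recurrent class of a memoryless strategy has a negative mean payoff. By linear programming duality \cite{HK79}, there is an $h$ with $\E(\Delta h)\ge0$ for all actions of this MDP.

\runin{Strict potentials.}
In a turn-based game, the witnesses $x$ of a strict potential can be taken deterministic. Fix a subgame $\cG_Q$ and such witnesses. For each remaining triple $(s,a,b)$, fix which of the alternatives $\E(\Delta h)>0$ and $\Delta h\equiv0$ holds. The result is a system of linear equations and strict inequalities in $h$. If it is solvable, it has a solution of polynomial size. Hence we can compute a $\delta>0$ of polynomial size, independent of all these choices, such that ``${>}\,0$'' may be replaced by ``${\ge}\,\delta$''.

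Construct $\widehat{\cG}_Q$ from $\cG_Q$ by giving Max a choice after each triple $(s,a,b)$:
\begin{itemize}
\item the weight is $\wgt(s,a,b)-\delta$ and the successor is drawn according to $P$; or
\item the weight is $\wgt(s,a,b)$ and Min picks a successor of positive probability.
\end{itemize}
A related replacement of chance by an adversary is used in \cite{CD11}. A function $h$ on $Q$ extends to a Max-potential of $\widehat{\cG}_Q$ iff Max can choose actions such that each remaining triple satisfies $\E(\Delta h)\ge\delta$ or has $\Delta h\ge0$ for all successors. Either condition implies the one for strictness. So $\cG_Q$ has a strict Max-potential iff all states of $Q$ have a non-negative mean-payoff value in $\widehat{\cG}_Q$.

\runin{Infinite values.}
To compute $R$, start with $Q=S$. Delete the states of negative value in $\widehat{\cG}_Q$, pass to the largest Max-closed subset of the rest, and repeat. No state of $R$ is ever deleted, because Max can stay in $\widehat{\cG}_R$ and secure a non-negative mean payoff. When the process stabilizes, $\cG_Q$ has a strict Max-potential. Hence $Q=R$ by Theorem~\ref{thm:finite}. The set $\Sp$, which is needed beforehand, is computed by the dual procedure for $\TP$ and by \cite{dAHK07} for $\SP$.

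\runin{Finite values for $\SP$.}
Fix deterministic witnesses for the Max-potential $V$ of $\cG_R$. By Theorem~\ref{thm:sp}, $V$ is the greatest solution of the resulting linear inequalities with $h(\goal)=0$. So it is the unique optimum of a linear program, and hence rational of polynomial size.

Let $s\in R\setminus\{\goal\}$ and $q\in\mathbb{Q}$. Replace the loop at $\goal$ in $\cG_R$ by a move to $s$ of weight $-q$. By Theorem~\ref{thm:sp}, $V(s)\ge q$ iff the new game has a Max-potential. This takes one oracle call. Binary search followed by rational reconstruction yields $V(s)$.

Conversely, simple stochastic games reduce to those in which a sink is reached almost surely under all strategies \cite{Con92}. Let both sinks lead to $\goal$, with weight $1$ from the winning sink of Max, and give all other steps weight $0$. The $\SP$ value of the resulting game is the value of the simple stochastic game. \qed

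\end{document}
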